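\documentclass[10pt]{amsart}

\usepackage{mathpazo}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\ka}{\varkappa}
\newcommand{\V}{\mathbb V}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Sug}{L^{\mathrm{Sug}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sing}{Sing}

\title{Modified regular representations of $\mathcal W$-algebras: structure constants and resonant levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Frenkel--Zhu description of the modified regular representation of the Virasoro algebra to the principal $\mathcal W$-algebra of every simple Lie algebra, and we find the exact set of noncritical levels at which it holds. The structure constants are computed from a Knizhnik--Zamolodchikov equation with an irregular singularity. For extremal components they are products over the positive roots. At every other noncritical level the operator $L_0$ has Jordan blocks, and in the Virasoro case the direct sum of Frenkel and Zhu carries no simple vertex operator algebra structure.
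\end{abstract}

\tableofcontents

\section{Introduction}

The modified regular representation of the Virasoro algebra is a vertex operator algebra of rank $26$, built from two Virasoro algebras with parameters $\ka$ and $-\ka$. It was discovered in [FS] by means of free fields. For $\ka\notin\mathbb Q$, I.~Frenkel and M.~Zhu [FZ] wrote its vertex operators as sums of products of intertwining operators and computed the coefficients. Arakawa [A2] later attached a simple vertex algebra $W$, the chiral universal centralizer, to every simple Lie algebra $\g$ and every level. It is obtained by two Drinfeld--Sokolov reductions from the chiral differential operators of [AG], [GMS], and for $\mathfrak{sl}_2$ at generic level it is the algebra of [FS]. As in [FZ], the grading of a vertex operator algebra is not required here to be bounded below.

We generalize the theorem of [FZ] to all $\g$ and decide for which $\ka$ it is true. Normalize the invariant form so that long roots have square length $2$, let $r^\vee$ be the lacing number, and let $\ka\ne0$ be the level plus the dual Coxeter number. Call $\ka$ \emph{nonresonant} if
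\begin{equation}\label{nonres}
\ka\notin\mathbb Q\qquad\text{or}\qquad \frac1{r^\vee\ka}\in\mathbb Z,
\end{equation}
and \emph{resonant} otherwise. For a dominant weight $\lambda\in P_+$, let $T_\lambda$ and $\bar T_\lambda$ be the reductions of the Weyl modules with parameters $\ka$ and $-\ka$. A bar always refers to $-\ka$. The lowest conformal weight of $T_\lambda$ is
\[
\triangle(\lambda)=\frac{C_\lambda}{\ka}-\hgt\lambda,\qquad C_\lambda=\tfrac12(\lambda,\lambda+2\rho),\qquad \hgt\lambda=(\lambda,\rho^\vee).
\]
For nonresonant $\ka$ we have
\begin{equation}\label{dec}
W=\bigoplus_{\lambda\in P_+}W(\lambda),\qquad W(\lambda)=T_\lambda\otimes\bar T_\lambda,
\end{equation}
and for $a\otimes a'\in W(\lambda)$, $b\otimes b'\in W(\mu)$,
\begin{equation}\label{Y}
Y(a\otimes a',z)\,b\otimes b'=\sum_{\nu\in P_+}\sum_s\Phi_s(a,z)b\otimes\bar\Phi_s(a',z)b'.
\end{equation}
Here $s$ runs through an orthonormal basis of the singular vectors of weight $\nu$ in the $\g$-module $V_\lambda\otimes V_\mu$, and $\Phi_s$ is the reduction of the affine intertwining operator attached to $s$.

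Let $\mathbf v_\lambda$ be the lowest weight vector of $W(\lambda)$, normalized as in Section 2, and put $\ell=\hgt(\lambda+\mu-\nu)$. The \emph{structure constant} $X_{\lambda\mu}^\nu$ is the coefficient of $z^{2\ell}\mathbf v_\nu$ in $Y(\mathbf v_\lambda,z)\mathbf v_\mu$. We prove that
\begin{equation}\label{X}
X_{\lambda\mu}^\nu=\sum_sA_\ka(s)A_{-\ka}(s),
\end{equation}
where
\begin{equation}\label{A}
A_\ka(s)=\Big\la v_\lambda\otimes v_\mu,\ \frac1{\ell\ka+C_\nu-C}\,e^{(1)}\cdots\frac1{2\ka+C_\nu-C}\,e^{(1)}\frac1{\ka+C_\nu-C}\,e^{(1)}s\Big\ra .
\end{equation}
In this formula $C$ is half the Casimir operator of $V_\lambda\otimes V_\mu$, and $e^{(1)}$ is the principal nilpotent element acting on the first factor. For $\mathfrak{sl}_2$ we recover the constants of [FZ].

Suppose that $\nu-\mu$ is an extremal weight of $V_\lambda$. This covers all $\nu$ when $\lambda$ is minuscule, and all two-point functions. With $d_\alpha=(\alpha,\alpha)/2$ and $m_\alpha=(\mu-\nu,\alpha^\vee)$ we obtain
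\begin{equation}\label{prod}
X_{\lambda\mu}^\nu=\prod_{\substack{\alpha>0\\ m_\alpha>0}}\Bigg[\prod_{|n|<\hgt\alpha}\frac{(\nu+\rho,\alpha)-n\ka}{(\mu+\rho,\alpha)-n\ka}\ \prod_{j=1}^{m_\alpha}\frac{d_\alpha}{\big((\nu+\rho,\alpha)+jd_\alpha\big)^2-(\ka\hgt\alpha)^2}\Bigg].
\end{equation}

Condition \eqref{nonres} is sharp. At every resonant level the operator $L_0$ of one $\mathcal W$-algebra is not diagonalizable on $W$, so \eqref{dec} fails. For the Virasoro algebra we show more: the direct sum considered in [FZ] then has no simple vertex operator algebra structure at all, and neither does any partial sum containing the terms $\lambda=0,1$. Thus the restricted versions at integral $\ka$ asked for in [FZ] cannot be simple algebras obtained by truncation.

Parts of this picture are known. For irrational $\ka$, the decomposition \eqref{dec} follows from the chiral Peter--Weyl theorem, see [Z1], [A2], [S], and \eqref{Y} is a formal consequence. The corresponding tensor categories are determined in [CDN] for simply laced $\g$. For $\mathfrak{sl}_2$ and $1/\ka\in\mathbb Z$, the decomposition is due to McRae and Yang [MY] and McRae [M]. Free field realizations of $W$ are given in [BN], [Fu], and filtrations of chiral differential operators at rational level in [Z2]. To our knowledge, the formulas \eqref{X}--\eqref{prod} in higher rank, the exact range \eqref{nonres}, and the nonexistence theorem are new.

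Some questions remain open here. In higher rank our negative result concerns $W$ itself, and does not exclude an unrelated vertex algebra structure on $\bigoplus T_\lambda\otimes\bar T_\lambda$. Also, $T_\lambda$ is irreducible for irrational $\ka$ by [AF], and for $\mathfrak{sl}_2$ at all nonresonant levels. We neither prove nor use its irreducibility in the remaining cases.

The plan is the following. Section 2 treats Weyl modules and their reductions, and proves \eqref{dec} and \eqref{Y}. Section 3 derives \eqref{A} from the KZ equations. In Section 4 we prove \eqref{prod} by induction on the Weyl group. Section 5 deals with the resonant levels and ends with the main theorem. A lemma on hypergeometric functions is postponed to Section 6.

\section{Weyl modules and their reductions}

Let $R$ be the root system of $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$, with simple roots $\alpha_i$, simple reflections $r_i$ and fundamental weights $\omega_i$. Put $\alpha^\vee=\alpha/d_\alpha$ and $\ka_\alpha=\ka/d_\alpha$. Choose simple root vectors with $(e_i,f_i)=1$, and set $e=\sum e_i$, $f=\sum f_i$. The irreducible module $V_\lambda$ has a highest weight vector $v_\lambda$ and a symmetric form $\la\,,\ra$ with $\la v_\lambda,v_\lambda\ra=1$, for which $e_i$ is adjoint to $f_i$. Tensor products carry the product form, and $\Sing_\nu$ denotes their singular vectors of weight $\nu$. For dual bases $x_a,x^a$ of $\g$, put $C=\frac12\sum x_ax^a$ and $\Omega=\sum x_a\otimes x^a$. Then $C$ acts on $V_\lambda$ by $C_\lambda$.

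\begin{lemma}\label{ineq}
Let $\nu\in P_+$ and $n\ge1$, and let $\xi-\nu$ be a sum of at least $n$ simple roots. Then
\[
C_\xi-C_\nu>n\min_i(\nu+\rho,\alpha_i)\ge n/r^\vee .
\]
In particular, $C_\xi-C_\nu\ne n\ka$ if $\ka$ is nonresonant.
\end{lemma}

\begin{proof}
We have $C_\xi-C_\nu=\frac12(\xi-\nu,\xi-\nu)+(\xi-\nu,\nu+\rho)\in\mathbb Q$. A rational nonresonant $\ka$ is at most $1/r^\vee$.
\end{proof}

Write $x(n)$ for $xt^n\in\hat\g$, and let $U=\bigoplus_nU_n$ be the enveloping algebra of $t^{-1}\g[t^{-1}]$. The Weyl module $\V_\lambda=U\otimes V_\lambda$ has irreducible quotient $\mathbb L_\lambda$. We call $U_n\otimes V_\lambda$ its part of depth $n$. For an integral weight $\xi$, let $\ch_\xi$ be given by Weyl's character formula, so that $\ch_{w\cdot\xi}=\det(w)\ch_\xi$ for the dot action. The next lemma is a form of Jantzen's determinant formula [J]; the vacuum case is analyzed in [GK].

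\begin{lemma}\label{det}
Consider the determinant of the contravariant form on the subspace of $\V_\lambda$ of depth $n$ and weight $\xi$, as a polynomial in $\ka$. Its order of vanishing at a given $\ka\ne0$ is the coefficient of $e^\xi$ in
\begin{equation}\label{sum}
\sum\ch U_{n-jm}\cdot\ch_{\lambda-j\alpha},
\end{equation}
where the sum is over $\alpha\in R$ and $j,m\ge1$ such that $(\lambda+\rho,\alpha^\vee)+m\ka_\alpha=j$.
\end{lemma}

\begin{proof}
For a $\g$-module $M$, let $B_M:U_n\otimes M\to U_n^*\otimes M$ be the map obtained by applying the adjoints of the elements of $U_n$ in the induced module. It is a matrix with entries in $U(\g)[\ka]$ which do not depend on $M$. Hence its determinant on a weight space is multiplicative in exact sequences of modules $M$.

For a Verma module $M_\mu$, the Kac--Kazhdan determinant [KK] is $\det B_{M_\mu}$ times Shapovalov determinants of $M_\mu$. The latter are exactly the factors belonging to the roots of $\g$. So, up to a constant and a power of $\ka$,
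\[
\det B_{M_\mu}=\prod_{\alpha\in R}\prod_{j,m\ge1}\big((\mu+\rho,\alpha^\vee)+m\ka_\alpha-j\big)^{\dim(U_{n-jm}\otimes M_{\mu-j\alpha})[\xi]} .
\]
Apply this to the BGG resolution of $V_\lambda$, replacing $\alpha$ by $w\alpha$ in the term $\mu=w\cdot\lambda$.
\end{proof}

\begin{prop}\label{weyl}
\textup{(1)} If $\ka$ is nonresonant, every $\V_\lambda$ is irreducible.

\textup{(2)} Let $r^\vee\ka=p/q$ in lowest terms, with $p\ge2$ and $q\ge1$. There are $\lambda,\nu\in P_+$ such that $\V_\nu$ has a singular vector of weight $\lambda$ and depth $q$, and $(\lambda+\rho,\alpha_i)\ge\ka$ for all $i$.
\end{prop}

\begin{proof}
(1) For irrational $\ka$ the sum \eqref{sum} is empty. Otherwise $\ka_\alpha=\pm1/k_\alpha$, where $k_\alpha$ is a positive integer and the sign is that of $\ka$. A term then has $m=k_\alpha j'$ with $j'\ge1$ and $j=(\lambda+\rho,\alpha^\vee)\pm j'$. The involution $(\alpha,j,j')\mapsto(\mp\alpha,j',j)$ preserves this condition and the product $jm$. It replaces $\lambda-j\alpha$ by $\lambda\pm j'\alpha$, which is the image of $\lambda-j\alpha$ under the dot action of the reflection in $\alpha$. So \eqref{sum} equals its own negative.

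(2) Let $\alpha_i$ be a short simple root, so that $\ka_{\alpha_i}=p/q$. Choose $\nu$ with $(\nu+\rho,\alpha_i^\vee)=p-1$ and with all other coordinates very large. A term of \eqref{sum} for $\V_\nu$ with $jm\le q$ must have $\alpha=\pm\alpha_i$. Then $q$ divides $m$, so $m=q$, $j=1$ and $\alpha=-\alpha_i$. Thus the radical of the form is zero in depth less than $q$, and in depth $q$ it has the same set of weights as $V_{\nu+\alpha_i}$. A vector of weight $\lambda=\nu+\alpha_i$ in it is singular. Finally, $(\lambda+\rho,\alpha_i)=(p+1)/r^\vee\ge\ka$.
\end{proof}

We turn to the Drinfeld--Sokolov reduction. Put $\chi(x(n))=\delta_{n,-1}(f,x)$. This defines a character both of $\mathfrak n((t))$ and of $U$. Let $\Lambda$ be the ghost system of $\mathfrak n$. Its vacuum $|0\ra$ is killed by $b_\alpha(n)$ for $n\ge0$ and by $c_\alpha(n)$ for $n>0$. The reduction $H(M)$ of a $\hat\g$-module $M$ is the zeroth cohomology of $M\otimes\Lambda$ with differential
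\[
Q=\sum\big(e_\alpha(n)-\chi(e_\alpha(n))\big)c_\alpha(-n)-\tfrac12\sum N_{\alpha\beta}^\gamma\,c_\alpha(-m)c_\beta(-n)b_\gamma(m+n),
\]
where the $N_{\alpha\beta}^\gamma$ are the structure constants of $\mathfrak n$. It is a module over the $\mathcal W$-algebra $H(\V_0)$. The operator $L_0$ is induced by $\Sug_0-\rho^\vee(0)+L_0^\Lambda$, where $\Sug_0$ is the Sugawara operator and $L_0^\Lambda$ is diagonalizable and kills $|0\ra$. We use two known facts, valid for every $\ka\neq0$.

\begin{itemize}
\item[(H1)] On graded modules on which $\g[t]$ acts locally finitely, the cohomology vanishes in nonzero degrees, so $H$ is exact ([FG], [A1]).
\item[(H2)] The module $T_\lambda=H(\V_\lambda)$ has the character ([AF])
\[
q^{\triangle(\lambda)}\prod_{\alpha>0}\big(1-q^{(\lambda+\rho,\alpha^\vee)}\big)\prod_{n\ge1}(1-q^n)^{-\operatorname{rk}\g}.
\]
\end{itemize}

Define a functional on $\V_\lambda$ by $\psi_\lambda(u\otimes a)=\chi(u)\la v_\lambda,a\ra$. In depth $n$ it is supported on the weights $\lambda+\beta$, where $\beta$ is a sum of $n$ simple roots. It satisfies
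\begin{equation}\label{whit}
\psi_\lambda\circ x(-n)=\delta_{n,1}(f,x)\,\psi_\lambda,\qquad n\ge1.
\end{equation}

\begin{lemma}\label{top}
\textup{(1)} The class $u_\lambda$ of $v_\lambda\otimes|0\ra$ spans the lowest weight space of $T_\lambda$, and $\psi_\lambda\otimes\la0|$ induces the functional which takes the coefficient of $u_\lambda$.

\textup{(2)} If $\ka$ is rational and $\ka\le(\lambda+\rho,\alpha_i)$ for all $i$, then $H(\mathbb L_\lambda)\ne0$.
\end{lemma}

\begin{proof}
(1) The cubic part of $Q$ kills both $|0\ra$ and $\la0|$. In the linear part, only $n\ge0$ contributes on $|0\ra$, and only $n<0$ contributes on $\la0|$. So $v_\lambda\otimes|0\ra$ is a cocycle, and $\psi_\lambda\otimes\la0|$ kills coboundaries by \eqref{whit}. Both have conformal weight $\triangle(\lambda)$, and their pairing is $1$. Now use (H2).

(2) By (1), it suffices to show that $\psi_\lambda$ vanishes on the maximal submodule $J=\bigoplus_{n\ge1}J_n$ of $\V_\lambda$. Since $\ka\Sug_0=C+\sum_{m\ge1}\sum_ax_a(-m)x^a(m)$, formula \eqref{whit} gives
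\[
\psi_\lambda\big((n\ka+C_\lambda-C)u\big)=\psi_\lambda\big(f(1)u\big),\qquad u\in J_n .
\]
By induction on $n$, the right side is zero. By Lemma \ref{ineq}, $n\ka+C_\lambda-C$ is invertible on the weight spaces of $J_n$ which support $\psi_\lambda$.
\end{proof}

Let $G$ be the simply connected group with Lie algebra $\g$, and let $\D$ be its $\mathbb N$-graded vertex algebra of chiral differential operators. We need the following properties ([AG], [GMS], [Z1], [A2]).

\begin{itemize}
\item[(D1)] $\D$ contains two commuting affine vertex algebras, with parameters $\ka$ and $-\ka$. Their Sugawara vectors add up to the conformal vector.
\item[(D2)] $\D$ contains the commutative subalgebra $\mathcal O(G[[t]])$, on which the two copies of $\g[t]$ act by translations on the two sides. Moreover $\D_0=\mathcal O(G)$.
\item[(D3)] $\D=U\otimes\mathcal O(G[[t]])=\bar U\otimes\mathcal O(G[[t]])$. In either model, both affine actions depend polynomially on $\ka$.
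\end{itemize}

We twist the second action by the Chevalley involution. Then $\mathcal O(G)=\bigoplus V_\lambda\otimes V_\lambda$, where $a\otimes a'$ is the function $g\mapsto\la a',ga\ra$. The chiral universal centralizer is $W=\bar H(H(\D))$. It is simple for every $\ka$ by [A2], and its rank is $2\operatorname{rk}\g+48(\rho,\rho^\vee)$.

Let $\ka$ be nonresonant. A vector $s\in\Sing_\nu(V_\lambda\otimes V_\mu)$ defines the embedding of $V_\nu$ with $v_\nu\mapsto s$. Let $\phi_s:V_\lambda\otimes V_\mu\to V_\nu$ be its adjoint. Since $\V_\nu$ is irreducible, [FZY] and [L, Theorem 2.11] give a unique intertwining operator $\Y_s$ of type $\binom{\V_\nu}{\V_\lambda\,\V_\mu}$ such that
\[
\Y_s(a,z)b=z^{(C_\nu-C_\lambda-C_\mu)/\ka}\big(\phi_s(a\otimes b)+O(z)\big),\qquad a\in V_\lambda,\ b\in V_\mu .
\]
The differential $Q$ is the zero mode of a vector in $\V_0\otimes\Lambda$. Hence the product of $\Y_s$ with the vertex operator of $\Lambda$ induces an intertwining operator $\Phi_s$ of type $\binom{T_\nu}{T_\lambda\,T_\mu}$. We put $\mathbf v_\lambda=u_\lambda\otimes\bar u_\lambda$.

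\begin{prop}\label{PW}
If $\ka$ is nonresonant, then \eqref{dec} and \eqref{Y} hold.
\end{prop}

\begin{proof}
By Proposition \ref{weyl}(1), the natural map $\bigoplus\V_\lambda\otimes\bar\V_\lambda\to\D$ is injective. Factor $G[[t]]$ as its first congruence subgroup times $G$. Together with (D3), this shows that $\D\cong U\otimes\mathcal O(G)\otimes\bar U$ as a graded $G\times G$-module. The multiplicities in each degree are finite, so the map is bijective.

By the Ward identities, each component of the vertex operator of $\D$ is determined by its part in degree zero, which is the product in $\mathcal O(G)$. That product is
\[
(a\otimes a')(b\otimes b')=\sum_\nu\sum_s\phi_s(a\otimes b)\otimes\phi_s(a'\otimes b'),
\]
with $s$ in an orthonormal basis. Hence the vertex operator of $\D$ is $\sum\Y_s\otimes\bar\Y_s$. Apply the two reductions and the K\"unneth formula.
\end{proof}

\section{KZ-equations and structure constants}

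In this section $\ka$ is nonresonant. Because of \eqref{whit}, matrix coefficients taken with $\psi_\nu$ satisfy a KZ equation with an irregular singularity at infinity. Equations of this kind were studied in [FMTV]. For $\mathfrak{sl}_2$, the passage from KZ to BPZ solutions goes back to [FGPP].

\begin{prop}\label{three}
For $s\in\Sing_\nu(V_\lambda\otimes V_\mu)$, the inverses in \eqref{A} exist, and
\[
\Phi_s(u_\lambda,z)u_\mu=z^{\triangle(\nu)-\triangle(\lambda)-\triangle(\mu)}\big(A_\ka(s)u_\nu+O(z)\big).
\]
Consequently \eqref{X} holds.
\end{prop}

\begin{proof}
Define a series $F(z)$ with coefficients in $V_\lambda\otimes V_\mu$ by $\la F(z),a\otimes b\ra=\psi_\nu(\Y_s(a,z)b)$. For $a\in V_\lambda$ we have $\ka\Sug_{-1}a=\sum_kx_k(-1)x^ka$. For $a\in V_\lambda$ and $b\in V_\mu$ we also have
\[
\Y_s(x(-1)a,z)b=\sum_{n\ge1}z^{n-1}x(-n)\Y_s(a,z)b+z^{-1}\Y_s(a,z)xb .
\]
Apply $\psi_\nu$, use \eqref{whit}, and pass to adjoints. The result is
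\begin{equation}\label{irr}
\ka F'(z)=\Big(\frac\Omega z+e^{(1)}\Big)F(z).
\end{equation}
Write $F=z^{(C_\nu-C_\lambda-C_\mu)/\ka}\sum_{n\ge0}F_nz^n$. Then $F_0=s$. Since $\Omega=C-C_\lambda-C_\mu$, equation \eqref{irr} becomes
\[
(n\ka+C_\nu-C)F_n=e^{(1)}F_{n-1}.
\]
The weights occurring in $F_n$ are $\nu+\beta$, with $\beta$ a sum of $n$ simple roots. On these weight spaces $n\ka+C_\nu-C$ is invertible by Lemma \ref{ineq}. Only $F_\ell$ pairs nontrivially with $v_\lambda\otimes v_\mu$, and the pairing is $A_\ka(s)$. Lemma \ref{top}(1) completes the proof.
\end{proof}

\begin{example}\label{sl2}
Let $\g=\mathfrak{sl}_2$, so that weights are integers and $\ell=(\lambda+\mu-\nu)/2$. Now $e^{(1)}$ commutes with $e$, so $F_n$ is singular of weight $\nu+2n$. As $C_{\nu+2n}-C_\nu=n(\nu+n+1)$, we get
\[
A_\ka(s)=\frac{\la f^{(\ell)}v_\lambda\otimes v_\mu,s\ra}{\prod_{n=1}^\ell(\ka-\nu-n-1)},\qquad f^{(j)}=\frac{f^j}{j!}.
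\]
Normalize $s$ by $\la f^{(j)}v_\lambda\otimes f^{(\ell-j)}v_\mu,s\ra=(-1)^{\ell-j}\binom\ell j$. The vector $f^{(j)}v_\lambda$ has square norm $\binom\lambda j$. Hence, by the Chu--Vandermonde identity,
\[
\binom\lambda\ell\binom\mu\ell\la s,s\ra=\sum_j\binom{\lambda-j}{\ell-j}\binom{\mu-\ell+j}j=\binom{\lambda+\mu-\ell+1}\ell .
\]
Therefore
\begin{equation}\label{FZ}
X_{\lambda\mu}^\nu=\frac{\binom\lambda\ell\binom\mu\ell}{\binom{\lambda+\mu-\ell+1}\ell}\prod_{n=1}^\ell\frac1{(\nu+n+1)^2-\ka^2},
\end{equation}
which is formula (1.5) of [FZ].
\end{example}

We shall also need four-point functions. Fix $\lambda,\lambda',\mu,\nu\in P_+$, and consider a product or an iterate
\[
\Y_s(a,z_1)\Y_{s'}(b,z_2)c,\qquad \Y_s\big(\Y_{s'}(a,z_1-z_2)b,z_2\big)c,
\]
with $a\in V_\lambda$, $b\in V_{\lambda'}$, $c\in V_\mu$, with intermediate module $\V_\xi$ and target $\V_\nu$. We also allow products in the opposite order. The pairing of such an expression with $v_\nu$ has the form $\la K(z_1,z_2),a\otimes b\otimes c\ra$, where $K$ takes values in $\mathcal S=\Sing_\nu(V_\lambda\otimes V_{\lambda'}\otimes V_\mu)$. It is standard [EFK] that $K$ is homogeneous and converges to a solution of
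\begin{equation}\label{KZ}
\ka\partial_1K=\Big(\frac{\Omega_{12}}{z_1-z_2}+\frac{\Omega_{13}}{z_1}\Big)K,\qquad
\ka\partial_2K=\Big(\frac{\Omega_{12}}{z_2-z_1}+\frac{\Omega_{23}}{z_2}\Big)K .
\end{equation}
Its leading coefficient is the vector of $\mathcal S$ which represents the composite of $\phi_s$ and $\phi_{s'}$. We use real branches on $z_1>z_2>0$.

\begin{lemma}\label{four}
There is a homogeneous polynomial $P(z_1,z_2)$ of degree $\hgt(\lambda+\lambda'+\mu-\nu)$, with values in $V_\lambda\otimes V_{\lambda'}\otimes v_\mu$ and independent of $\xi,s,s'$, such that
\[
\la K,P\ra=z_1^{\triangle(\nu)-\triangle(\lambda)-\triangle(\xi)}z_2^{\triangle(\xi)-\triangle(\lambda')-\triangle(\mu)}\big(A_\ka(s)A_\ka(s')+O(z_2/z_1)\big)
\]
for every product, symmetrically for the opposite order, and
\[
\la K,P\ra=z_2^{\triangle(\nu)-\triangle(\xi)-\triangle(\mu)}(z_1-z_2)^{\triangle(\xi)-\triangle(\lambda)-\triangle(\lambda')}\big(A_\ka(s)A_\ka(s')+O(z_1/z_2-1)\big)
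\]
for every iterate. If $\lambda=\lambda'$, then $P(z_2,z_1)=\tau P(z_1,z_2)$, where $\tau$ exchanges the first two factors.
\end{lemma}

\begin{proof}
The module $\V_\nu$ is irreducible. So on vectors of weight $\lambda+\lambda'+\mu$ we can write $\psi_\nu=\la v_\nu,Z\,\cdot\ra$, where $Z\in U(\mathfrak n\oplus t\g[t])$ is homogeneous of degree $\hgt(\lambda+\lambda'+\mu-\nu)$ in $t$. Let $x(n)$ act on $V_\lambda\otimes V_{\lambda'}$ by $z_1^nx\otimes1+z_2^n1\otimes x$, and put $P=Z(v_\lambda\otimes v_{\lambda'})\otimes v_\mu$.

Commute $Z$ through the intertwining operators. This shows that $\la K,P\ra$ is the value of $\psi_\nu$ on the product or iterate with $(a,b,c)=(v_\lambda,v_{\lambda'},v_\mu)$. By Lemma \ref{top}(1), this value is the lowest matrix coefficient of the corresponding product or iterate of $\Phi_s$ and $\Phi_{s'}$. Apply Proposition \ref{three} twice.
\end{proof}

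\section{Induction computation of the extremal constants}

Put $E_i=e_i/\sqrt{d_{\alpha_i}}$ and $F_i=f_i/\sqrt{d_{\alpha_i}}$. Lift a Weyl group element $w$ to $\dot w\in G$ by means of a reduced word, with $\dot r_i=e^{F_i}e^{-E_i}e^{F_i}$. Then $v_{w\lambda}=\dot wv_\lambda$ is a unit vector which depends only on $w\lambda$.

By [PRV], the map $s\mapsto\la s,\cdot\otimes v_\mu\ra$ identifies $\Sing_\nu(V_\lambda\otimes V_\mu)$ with the space of vectors in $V_\lambda[\nu-\mu]$ killed by all $e_i^{(\mu,\alpha_i^\vee)+1}$. So if $\mu$ and $\nu=\mu+w\lambda$ are dominant, this space is spanned by a unique vector $s=s_w^\lambda(\mu)$ with $\la s,v_{w\lambda}\otimes v_\mu\ra=1$. Write
\[
A_w^\lambda(\mu)=A_\ka(s),\qquad N_w^\lambda(\mu)=\la s,s\ra .
\]
For a positive root $\alpha$ of height $h$ and an integer $m\ge0$, define
\[
E_\alpha(x,m)=d_\alpha^{-m/2}\prod_{n=1}^{h-1}\frac{n\ka_\alpha-x+m}{n\ka_\alpha-x}\prod_{j=0}^{m-1}\frac1{h\ka_\alpha-x+j}.
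\]
Both $E_\alpha(x,m)$ and $x/(x-m)$ satisfy
\begin{equation}\label{cocycle}
E(x,m+m')=E(x-m',m)\,E(x,m').
\end{equation}

\begin{prop}\label{extremal}
Let $\ka$ be nonresonant, and let $\mu$ and $\mu+w\lambda$ be dominant. Put $x_\alpha=(\mu+\rho,\alpha^\vee)$, $m_\alpha=-(w\lambda,\alpha^\vee)$ and $R(w)=\{\alpha>0:w^{-1}\alpha<0\}$. Then
\[
A_w^\lambda(\mu)=\prod_{\alpha\in R(w)}E_\alpha(x_\alpha,m_\alpha),\qquad
N_w^\lambda(\mu)=\prod_{\alpha\in R(w)}\frac{x_\alpha}{x_\alpha-m_\alpha}.
\]
\end{prop}

The formula for $N$ is familiar from the theory of extremal projectors. We include its proof, since it follows the same induction. The induction step is modelled on the identities for generalized minors in [FoZ]. In the next two lemmas, $\ka$ is irrational and $\mu$ is so large that all intermediate weights are dominant.

\begin{lemma}\label{mult}
We have $A_w^{\lambda+\lambda'}(\mu)=A_w^\lambda(\mu+w\lambda')A_w^{\lambda'}(\mu)$, and the same identity holds for $N$.
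\end{lemma}

\begin{proof}
Take $\nu=\mu+w(\lambda+\lambda')$. The space $\mathcal S$ is spanned by a vector $S$ with $\la S,v_{w\lambda}\otimes v_{w\lambda'}\otimes v_\mu\ra=1$. This vector is the leading coefficient of the product through $\mu+w\lambda'$. It is also the leading coefficient of the iterate through $\lambda+\lambda'$, with $s'=v_\lambda\otimes v_{\lambda'}$. Computing $\la S,S\ra$ in these two ways gives the identity for $N$.

In both cases $K$ is $S$ times the same product of powers of $z_1$, $z_2$ and $z_1-z_2$. Put $\ell_1=\hgt(\lambda-w\lambda)$ and $\ell_2=\hgt(\lambda'-w\lambda')$. The polynomial $\la S,P\ra$ has degree $\ell_1+\ell_2$. By Lemma \ref{four}, applied to the products in both orders, it is divisible by $z_2^{\ell_2}$ and by $z_1^{\ell_1}$. So it is a constant times $z_1^{\ell_1}z_2^{\ell_2}$. The product and the iterate identify this constant with the two sides of the identity for $A$.
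\end{proof}

\begin{lemma}\label{step}
Suppose that $\beta=w\alpha_i$ is positive. Put $\lambda=\omega_i$, $\eta=2\omega_i-\alpha_i$ and $x=(\mu+\rho,\beta^\vee)$. Then
\begin{align}
A_w^\lambda(\mu+wr_i\lambda)\,A_{wr_i}^\lambda(\mu)&=A_w^\eta(\mu)\,E_\beta(x,1),\label{stepA}\\
N_w^\lambda(\mu+wr_i\lambda)\,N_{wr_i}^\lambda(\mu)&=N_w^\eta(\mu)\,\frac x{x-1}.\label{stepN}
\end{align}
\end{lemma}

\begin{proof}
Write $d=d_\beta$, $k=\ka_\beta$, $h=\hgt\beta$ and $\gamma=(\lambda,\lambda)/\ka$. Put
\[
\xi_+=\mu+w\lambda,\qquad \xi_-=\mu+wr_i\lambda=\xi_+-\beta,\qquad \nu=\mu+w\eta,
\]
and take $\lambda'=\lambda$. The weight space $(V_\lambda\otimes V_\lambda)[w\eta]$ has dimension $2$. So a vector of $\mathcal S$ is determined by its pairings with $u=v_{w\lambda}\otimes v_{wr_i\lambda}\otimes v_\mu$ and $\tau u$.

Let $K_\pm$ be the products through $\xi_\pm$, formed with the normalized extremal singular vectors. Their leading coefficients $S_\pm$ form an orthogonal basis of $\mathcal S$. The only constituents of $V_\lambda\otimes V_\lambda$ having the weight $\eta$ are $V_\eta$ and $V_{2\lambda}$, on which $\tau=-1$ and $\tau=1$ respectively. Let $K_1$ be the iterate through $\eta$, formed with $s=s_w^\eta(\mu)$ and
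\[
s'=v_\lambda\otimes v_{r_i\lambda}-v_{r_i\lambda}\otimes v_\lambda,
\]
and let $S_1$ be its leading coefficient. Let $K_2$ be a nonzero iterate through $2\lambda$. From the normalizations and by comparing weights,
\begin{equation}\label{pair}
\la S_-,u\ra=1,\quad\la S_-,\tau u\ra=0,\quad\la S_1,u\ra=1,\quad\la S_1,\tau u\ra=-1 .
\end{equation}
We also record that
\begin{equation}\label{cas}
C_{\xi_+}-C_{\xi_-}=dx,\qquad C_{2\lambda}-C_\eta=2d,\qquad C_{\xi_+}+C_{\xi_-}-C_\mu-C_\nu=d-(\lambda,\lambda).
\end{equation}

\smallskip\noindent\textbf{Step 1: the norms.}
Define $\sigma$ by $\sigma S_\pm=\pm S_\pm$. By \eqref{cas}, the traceless parts of $\Omega_{12}$, $\Omega_{23}$ and $\Omega_{13}$ on $\mathcal S$ are $d\tau$, $\frac12dx\,\sigma$ and $\frac12dx\,\tau\sigma\tau$. Their sum is zero, because $\Omega_{12}+\Omega_{23}+\Omega_{13}$ is a scalar. Hence $\tau\sigma+\sigma\tau=-2/x$, and so $\la S_-,\tau S_-\ra=\la S_-,S_-\ra/x$. By \eqref{pair} we have $S_1=S_--\tau S_-$. Therefore
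\[
2N_w^\eta(\mu)=\la S_1,S_1\ra=2(1-1/x)\la S_-,S_-\ra,
\]
which is \eqref{stepN}.

\smallskip\noindent\textbf{Step 2: two hypergeometric equations.}
Write $K_1=c_+K_++c_-K_-$. We compute $c_-$ in two ways, by pairing solutions of \eqref{KZ} with $\Pi=u-\tau u$ and with $\Pi=P$. In either case
\[
\la K,\Pi\ra=(z_1z_2)^{D/2}g(\zeta),\qquad\zeta=z_2/z_1,
\]
where $D$ is the degree of homogeneity. The system \eqref{KZ} is invariant under $K\mapsto\tau K(z_2,z_1)$, and $\tau\Pi(z_2,z_1)=\pm\Pi(z_1,z_2)$. So the space of functions $g$ is invariant under $\zeta\mapsto1/\zeta$.

The images of $K_\pm$ have the form $\zeta^{e_\pm}(p_\pm+O(\zeta))$. The images of $K_j$, $j=1,2$, have the form $(1-\zeta)^{\gamma_j}(p_j+O(1-\zeta))$. By \eqref{cas} and Lemma \ref{four}, we may take $e_++e_-=1/k-\gamma$ in both cases, together with
\[
\begin{array}{c|c|c|c}
\Pi&e_+-e_-&\gamma_1&\gamma_2\\ \hline
u-\tau u&x/k&\gamma-2/k&\gamma+1\\
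P&x/k-h&\gamma-2/k+1&\gamma
\end{array}
\]
In the first row, $\gamma_2=\gamma+1$ because the leading coefficient of $K_2$ is symmetric. In both rows $2(e_++e_-)+\gamma_1+\gamma_2=1$.

The monodromy of \eqref{KZ} in $\zeta$ is irreducible. Indeed, on an invariant line the exponents at $0,1,\infty$ would have an integral sum. Modulo $\mathbb Z$, such a sum is $(jx\pm1)/k$ with $j\in\{0,\pm1\}$, and this is irrational because $x\ge2$. So the map $K\mapsto g$ is injective or zero. Lemma \ref{hyper} below gives
\begin{equation}\label{conn}
c_-p_-=p_1\frac{\Gamma(2a)\Gamma(y)}{\Gamma(a)\Gamma(a+y)},\qquad a=e_++e_-+\gamma_1,\quad y=e_+-e_- .
\end{equation}
If the map is zero, \eqref{conn} holds trivially.

\smallskip\noindent\textbf{Step 3: comparison.}
For $\Pi=u-\tau u$ we have $a=-1/k$, and \eqref{pair} gives $p_-=1$, $p_1=2$. Thus
\[
c_-=\frac{\Gamma(1-2/k)\,\Gamma(x/k)}{\Gamma(1-1/k)\,\Gamma((x-1)/k)} .
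\]
For $\Pi=P$ we have $a=1-1/k$. Substituting the value of $c_-$ in \eqref{conn}, we find
\[
p_-=p_1\,(k-2)\,\frac{\prod_{n=1}^{h-1}(x-1-nk)}{\prod_{n=1}^h(x-nk)} .
\]
By Lemma \ref{four}, $p_-$ is the left side of \eqref{stepA}, and $p_1=A_w^\eta(\mu)A_\ka(s')$. Since $e_iv_{r_i\lambda}=\sqrt d\,v_\lambda$, formula \eqref{A} gives
\[
A_\ka(s')=-\frac{\sqrt d}{\ka-2d}=-\frac1{\sqrt d\,(k-2)} .
\]
This proves \eqref{stepA}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extremal}]
First let $\ka$ be irrational and let $\mu$ be large compared with $\lambda$. We use induction on the length of $w$. For $w=1$, both constants are $1$. Assume the formulas for $w$ and all $\lambda$, and let $\beta=w\alpha_i>0$, so that $R(wr_i)=R(w)\cup\{\beta\}$.

If $\lambda=\omega_j$ with $j\ne i$, neither side changes when $w$ is replaced by $wr_i$. If $\lambda=\omega_i$, the formulas for $wr_i$ follow from Lemma \ref{step}. Here we apply \eqref{cocycle} to each $\alpha\in R(w)$, using $w\eta=w\lambda+wr_i\lambda$. Lemma \ref{mult} and \eqref{cocycle} then give the formulas for $wr_i$ and all $\lambda$.

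To remove the restrictions, we compute in $V_\lambda\otimes M_\mu=V_\lambda\otimes U(\mathfrak n_-)$, where $C$ depends polynomially on $\mu$. The pullback of $\la s,\cdot\ra$ is the unique functional of weight $\nu$ which kills $\mathfrak n_-(V_\lambda\otimes M_\mu)$ and takes the value $1$ on $v=v_{w\lambda}\otimes v_\mu$. It does not depend on $\mu$. So the adjoint form of \eqref{A} expresses $A_w^\lambda(\mu)$ as a rational function of $(\mu,\ka)$. Similarly,
\[
\frac1{N_w^\lambda(\mu)}=\Big\la v,\prod_\epsilon\frac{C-C_{\mu+\epsilon}}{C_\nu-C_{\mu+\epsilon}}\,v\Big\ra,
\]
where $\epsilon>w\lambda$ runs through the weights of $V_\lambda$, is a rational function of $\mu$. By Lemma \ref{ineq}, these functions are regular whenever $\nu$ is dominant and $\ka$ is nonresonant.

At such points, every linear factor in the claimed formulas is nonzero. This is clear for irrational $\ka$. For rational $\ka$ it follows from $\ka\hgt\alpha\le(\hgt\alpha)/r^\vee\le(\nu+\rho,\alpha)$. The proposition follows by Zariski density.
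\end{proof}

\begin{corollary}\label{cor}
If $\ka$ is nonresonant and $\nu-\mu$ is an extremal weight of $V_\lambda$, then $A_{\pm\ka}(s)\ne0$ for $s=s_w^\lambda(\mu)$, and \eqref{prod} holds.
\end{corollary}

\begin{proof}
We have $X_{\lambda\mu}^\nu=A_\ka(s)A_{-\ka}(s)/\la s,s\ra$. The factor $1/\la s,s\ra$ supplies the terms $n=0$ in \eqref{prod}.
\end{proof}

\section{Resonant levels}

The next proof uses a familiar device: two eigenvectors which collide in a family produce a Jordan block.

\begin{prop}\label{jordan}
If $\ka$ is resonant, then $L_0$ is not diagonalizable on $W$.
\end{prop}

\begin{proof}
The operator $L_0+\bar L_0$ is diagonalizable, and the two affine algebras play symmetric roles. So we may assume $\ka>0$. Denote this value by $\ka_0$, and take $\lambda,\nu,q$ as in Proposition \ref{weyl}(2).

By (D3), $\V_\nu\otimes v_\nu$ embeds in $\D$. Let $u_0\in U_q\otimes V_\nu\otimes v_\nu$ be the image of the singular vector. It is singular for both affine algebras, with weight $(\lambda,\nu)$. By (D2) and (D3), the vectors of $\D$ killed by the first copy of $t\g[t]$ form $\bar U\otimes\mathcal O(G)$. Since $u_0$ generates a copy of $V_\lambda$ under the first copy of $\g$, it follows that
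\[
u_0=\sum_j\bar Z_jm_j,\qquad\bar Z_j\in\bar U_q,\quad m_j\in V_\lambda\otimes V_\lambda\subset\mathcal O(G).
\]

Now let $\ka$ vary, keeping the space $U\otimes\mathcal O(G[[t]])$ fixed. The constant vector $u_0$ and the polynomial family $u_1(\ka)=\sum\bar Z_jm_j$ are eigenvectors of $\Sug_0$, with eigenvalues $h_0=q+C_\nu/\ka$ and $h_1=C_\lambda/\ka$. The vectors agree at $\ka_0$, and hence so do the eigenvalues. Differentiate
\[
(\Sug_0-h_0)(u_1-u_0)=(h_1-h_0)u_1
\]
at $\ka_0$. Since $C_\lambda-C_\nu=q\ka_0$, we obtain
\[
(\Sug_0-h_0)\,u_1'(\ka_0)=-\frac q{\ka_0}\,u_0 .
\]

Return to $\ka=\ka_0$. The operator $\Sug_0$ is locally finite on $\D$, and its nilpotent part $N$ commutes with both affine algebras. We have just shown that $u_0\in N\D$. Hence $\mathbb L_\lambda\otimes\bar{\mathbb L}_\nu$ is a subquotient of $N\D$. Its double reduction is nonzero by Lemma \ref{top}(2), which applies to the second factor because $-\ka_0<0$. By (H1), the image of the endomorphism of $W$ induced by $N$ is $\bar H(H(N\D))$, and this is nonzero.

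On the complex, $L_0$ differs from $\Sug_0$ by a diagonalizable operator which commutes with it. So the endomorphism induced by $N$ is the nilpotent part of $L_0$.
\end{proof}

For $\g=\mathfrak{sl}_2$, the central charges are $c=13-6\ka-6\ka^{-1}$ and $\bar c=26-c$. Let $L(h,c)$ denote the irreducible highest weight Virasoro module, and put
\[
W'(\lambda)=L(\triangle(\lambda),c)\otimes L(\bar\triangle(\lambda),\bar c),\qquad\lambda\in\mathbb N .
\]
A vertex operator algebra structure on a sum of these modules is \emph{compatible} if the two Virasoro fields are vertex operators and their sum is the conformal field.

\begin{prop}\label{nogo}
Let $\ka=p/q$ in lowest terms, with $|p|\ge2$, and let $I\subset\mathbb N$ contain $0$ and $1$. Then $W'=\bigoplus_{\lambda\in I}W'(\lambda)$ has no compatible structure of a simple vertex operator algebra.
\end{prop}

\begin{proof}
Suppose that it has one. By symmetry we may assume $p,q>0$. Then $\bar\triangle$ is strictly decreasing on $\mathbb N$. So the summands are pairwise nonisomorphic, and the vacuum lies in $W'(0)$.

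A space of intertwining operators among irreducible highest weight Virasoro modules has dimension at most $1$, and a nonzero operator has a nonzero lowest matrix coefficient (see [FZ, Section 2]). By [ADL, Theorem 2.10], the component of $Y$ of type $\binom{W'(\nu)}{W'(\lambda)\,W'(\mu)}$ is therefore a constant $X_{\lambda\mu}^\nu$ times a product of two normalized intertwining operators.

By simplicity, $X_{\lambda1}^0\ne0$ for some $\lambda$. Then $W'(\lambda)$ is contragredient to $W'(1)$, so $\lambda=1$. Hence the submodule spanned by the vectors $a_{(n)}b$, with $a,b\in W'(1)$, contains the vacuum. By the iterate formula, the lowest weight vector $\mathbf v_\mu$ of any $W'(\mu)$ is a combination of vectors $a_{(m)}b_{(n)}\mathbf v_\mu$. So $X_\nu=X_{1\nu}^\mu X_{1\mu}^\nu$ is nonzero for some $\nu$.

Let $\mu\ge1$ be the largest integer such that $\mu\le p-1$ and $\{0,\dots,\mu\}\subset I$. We have
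\[
\big\la\mathbf v_\mu^*,Y(\mathbf v_1,z_1)Y(\mathbf v_1,z_2)\mathbf v_\mu\big\ra=\sum_\nu X_\nu F_\nu\bar F_\nu .
\]
Here $F_\nu$ and $\bar F_\nu$ are nonzero solutions without logarithms of the BPZ equations of [FZ, Section 3]. The derivation of those equations uses only the null vector of level $2$, so it is valid for every $\ka\ne0$. The exponents of the barred equation force $\nu=\mu\pm1$. Replacing the first $\mathbf v_1$ by $L_{-1}\mathbf v_1$ or $\bar L_{-1}\mathbf v_1$ applies $\partial_1$ to $F_\nu$ or to $\bar F_\nu$. By locality, all three sums are rational functions.

Suppose that $\mu=p-1$. Up to a product of powers of $z_1$, $z_2$ and $z_1-z_2$, the $F_\nu$ solve the hypergeometric equation in $\zeta=z_2/z_1$ with parameters
\[
(\mathsf a,\mathsf b,\mathsf c)=\Big(\frac1\ka,\frac{\mu+2}\ka-1,\frac{\mu+1}\ka\Big)=\Big(\frac qp,\frac qp+q-1,q\Big).
\]
None of $\mathsf a,\mathsf b,\mathsf c-\mathsf a,\mathsf c-\mathsf b$ is an integer, so the monodromy is irreducible. The local monodromy at $0$ has equal eigenvalues, and by irreducibility it is not scalar. It therefore has a single eigenline, and the $F_\nu$ all equal one function $F$. The sum $\sum X_\nu\bar F_\nu$ is nonzero, since its terms have different leading exponents. Thus $\partial_1F/F$ is rational. Then $F$ spans an invariant line, which is a contradiction.

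Suppose that $\mu<p-1$. Then $p\ge3$ and $\mu+1\notin I$, so only $\nu=\mu-1$ occurs. Thus $\partial_1\bar F_\nu/\bar F_\nu$ is rational. Up to a product of powers, $\bar F_\nu$ is ${}_2F_1(\mathsf a,\mathsf b;\mathsf c;\zeta)$ with
\[
(\mathsf a,\mathsf b,\mathsf c)=\Big(1+\frac\mu\ka,-\frac1\ka,2+\frac{\mu+1}\ka\Big).
\]
Here $\mathsf c-\mathsf a-\mathsf b=1+2/\ka$ is not an integer, and none of $\mathsf a,\mathsf b,\mathsf c-\mathsf a,\mathsf c-\mathsf b$ is a nonpositive integer. So both coefficients in the connection formula \eqref{gauss} are nonzero. Hence $\bar F_\nu$ is not an eigenvector of the monodromy at $\zeta=1$, which is again a contradiction.
\end{proof}

We can now collect the results.

\begin{theorem}
Let $\g$ be a simple Lie algebra, let $\ka\in\mathbb C\setminus\{0\}$, and let $W$ be the chiral universal centralizer.

\textup{(1)} Suppose that $\ka\notin\mathbb Q$ or $1/(r^\vee\ka)\in\mathbb Z$. Then $W=\bigoplus_{\lambda\in P_+}T_\lambda\otimes\bar T_\lambda$, the vertex operators are given by \eqref{Y}, and the structure constants are given by \eqref{X} and \eqref{A}.

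\textup{(2)} Suppose in addition that $\nu-\mu$ is an extremal weight of $V_\lambda$. Then the $W(\nu)$-component of the vertex operator on $W(\lambda)\otimes W(\mu)$ is $X_{\lambda\mu}^\nu\,\Phi\otimes\bar\Phi$. Here $\Phi$ and $\bar\Phi$ are intertwining operators with lowest matrix coefficient $1$, and $X_{\lambda\mu}^\nu$ is the nonzero product \eqref{prod}.

\textup{(3)} For every other $\ka$, the operator $L_0$ is not diagonalizable on $W$. In particular, $W$ is neither isomorphic to $\bigoplus T_\lambda\otimes\bar T_\lambda$ nor a direct sum of irreducible modules over the two $\mathcal W$-algebras.

\textup{(4)} For $\g=\mathfrak{sl}_2$, the module
\[
\bigoplus_{\lambda\in\mathbb N}L(\triangle(\lambda),c)\otimes L(\bar\triangle(\lambda),\bar c)
\]
has a compatible structure of a simple vertex operator algebra if and only if $\ka\notin\mathbb Q$ or $1/\ka\in\mathbb Z$. In these cases $W$ is such a structure, and its constants are \eqref{FZ}.
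\end{theorem}

\begin{proof}
Part (1) is Propositions \ref{PW} and \ref{three}. Part (2) follows from Corollary \ref{cor}, with $\Phi=\Phi_s/A_\ka(s)$ and $\bar\Phi=\bar\Phi_s/A_{-\ka}(s)$. Part (3) is Proposition \ref{jordan}.

In (4), necessity is Proposition \ref{nogo}. For nonresonant $\ka$, the character of $L(\triangle(\lambda),c)$ is $q^{\triangle(\lambda)}(1-q^{\lambda+1})\prod_n(1-q^n)^{-1}$ by [FF]. This module is a subquotient of $T_\lambda$, so it equals $T_\lambda$ by (H2). The same holds for $-\ka$. Now use (1), Example \ref{sl2} and the simplicity of $W$.
\end{proof}

\section{Hypergeometric connection coefficients}

When $\mathsf c-\mathsf a-\mathsf b\notin\mathbb Z$, Gauss's connection formula reads
\begin{multline}\label{gauss}
{}_2F_1(\mathsf a,\mathsf b;\mathsf c;1-\zeta)=\frac{\Gamma(\mathsf c)\Gamma(\mathsf c-\mathsf a-\mathsf b)}{\Gamma(\mathsf c-\mathsf a)\Gamma(\mathsf c-\mathsf b)}\big(1+O(\zeta)\big)\\
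+\frac{\Gamma(\mathsf c)\Gamma(\mathsf a+\mathsf b-\mathsf c)}{\Gamma(\mathsf a)\Gamma(\mathsf b)}\,\zeta^{\mathsf c-\mathsf a-\mathsf b}\big(1+O(\zeta)\big).
\end{multline}
Here and below, the error terms are convergent power series. The following lemma, used in Section 4, is a version of Riemann's characterization of the hypergeometric equation.

\begin{lemma}\label{hyper}
Let $\mathcal F$ be a two-dimensional space of multivalued holomorphic functions on $\mathbb C\setminus\{0,1\}$, stable under monodromy and under $\zeta\mapsto1/\zeta$. Suppose that it has bases
\[
g_\pm=\zeta^{e_\pm}\big(p_\pm+O(\zeta)\big),\qquad g_j=(1-\zeta)^{\gamma_j}\big(p_j+O(1-\zeta)\big),\quad j=1,2,
\]
where $2(e_++e_-)+\gamma_1+\gamma_2=1$, and neither $y=e_+-e_-$ nor $\gamma_1-\gamma_2$ is an integer. Put $a=e_++e_-+\gamma_1$. If $g_1=c_+g_++c_-g_-$, then
\[
c_-p_-=p_1\frac{\Gamma(2a)\Gamma(y)}{\Gamma(a)\Gamma(a+y)} .
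\]
\end{lemma}

\begin{proof}
Divide the Wronskian of $\mathcal F$ by $\zeta^{e_++e_--1}(1-\zeta)^{\gamma_1+\gamma_2-1}$. The quotient is a nonzero entire function. At infinity $\mathcal F$ has the basis $g_\pm(1/\zeta)$, so the Wronskian is $O(\zeta^{-e_+-e_--1})$ there. By the condition on the exponents, the quotient is bounded, and hence constant.

It follows that the Wronskian has no zeros in $\mathbb C\setminus\{0,1\}$, and that $p_\pm,p_1,p_2$ are nonzero. So $\mathcal F$ is the solution space of a Fuchsian equation with singular points $0,1,\infty$ only, and with exactly the stated exponents. After division by $\zeta^{e_+}(1-\zeta)^{\gamma_1}$, the exponents are $(0,-y)$ at $0$, $(0,1-2a)$ at $1$, and $(a,a+y)$ at $\infty$. Such an equation is determined by its exponents. Therefore
\[
g_1=p_1\,\zeta^{e_+}(1-\zeta)^{\gamma_1}\,{}_2F_1(a,a+y;2a;1-\zeta),
\]
and the second term of \eqref{gauss} gives the result.
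\end{proof}

\end{document}
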